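# Operator Representations of the $q$-Deformed Minkowski Phase Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** *The $q$-deformed phase space of Hermitian $n\times n$ matrices, which for $n=2$ is the $q$-Minkowski phase space, has irreducible Lorentz covariant $\ast$-representations in which coordinates and momenta are both essentially self-adjoint. We construct these representations, diagonalize the momenta by a unitary Fourier transform, and give a characterization.*

Quantum mechanics on a quantum space needs a Hilbert space in which the deformed coordinates and momenta are self-adjoint at the same time. For the one-dimensional $q$-Heisenberg algebra this is well understood$^{7,14}$. If one of the two operators is diagonal on a half-axis, the other has a dilation covariant self-adjoint extension only after a second half-axis has been attached by a boundary condition. Three-dimensional Euclidean space was treated by Weich$^{16}$.

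The relativistic case is harder. Its algebra is due to Lorek, Weich and Wess$^{10}$. Representations in which one of the two four-vectors is diagonal were found by Zippold$^{18}$ and by Cerchiai and Wess$^{3}$. In ref. 3 the forward, backward and spacelike regions carry separate representations, and it is announced that self-adjointness links them. We know of no proof of this, and of no earlier representation in which both four-vectors are self-adjoint. The boundary is now the light cone, and four noncommuting momenta have to be extended across it together, without losing their relations or Lorentz covariance.

We solve this existence problem for Hermitian matrices of any size $n$. Each of the simplest representations of the one-dimensional algebra (ref. 14, Example 2) gives rise to an irreducible representation in which coordinates and momenta have complete systems of bounded vectors. Its rotation invariant part is the $n$-th exterior power of the given representation. Under a locality assumption we also prove that the regions must be linked, and that one momentum eigenstate already forces our boundary conditions. Representations with multiplicities are not classified here.

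Some ingredients have known sources. Positivity of the scalar product rests on a theorem of De Commer and Moore$^{4}$. Proposition 2 is a variant of the quantum Harish-Chandra homomorphism$^{15,17}$; we prove it directly because we need its precise range. The treatment of the momenta in I.3 is patterned on the Dunkl operators of ref. 2.

Section I introduces the algebra, and Section II its radial parts. The Hilbert space is built in Section III. Section IV contains the main result, Theorem 9. Irreducibility and the characterization follow in Section V, and Section VI specializes to Minkowski space.

## I. The $q$-Heisenberg algebra of Hermitian matrices

**I.1.** Let $q>0$, $q\ne1$. Both $q<1$ and $q>1$ will be needed. Let $K$ be the compact quantum group $U_{\sqrt q}(n)$, with irreducible modules $V_\lambda$, $\lambda_1\ge\dots\ge\lambda_n$, and braiding $c$. Put $V=\mathbb C^n$, $k_i=\lambda_i+n-i$ and $\kappa=1+q+\dots+q^{n-1}$. The matrix $R=c_{V,V}$ is self-adjoint with eigenvalues $q^{1/2}$ and $-q^{-1/2}$.

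The double braiding equals $q^{k_i+1-n}$ on $V_{\lambda+e_i}\subset V\otimes V_\lambda$ and $q^{-k_i}$ on $V^*_{\lambda-e_i}\subset V\otimes V_\lambda^*$. Its normalized quantum trace over $V$, denoted by $\operatorname{tr}$, is $\kappa^{-1}\sum q^{k_i}$ on $V_\lambda$ and $\kappa^{-1}\sum q^{n-1-k_i}$ on $V_\lambda^*$.

A matrix of operators on a space $M$ is regarded as an operator on $V\otimes M$. Formulas containing $R$ are read on $V\otimes V\otimes M$, with $R$ acting on the first two factors and the matrices on the last two. We write $M^K$ for the invariant vectors of a $K$-module and $E$ for the projection onto them.

A $K$-module $M$ has the two half-braidings $c_{W,M}$ and $c_{M,W}^{-1}:W\otimes M\to M\otimes W$. They define modules $M^+$ and $M^-$ of the Drinfeld double $GL_{\sqrt q}(n,\mathbb C)$, which plays the role of the Lorentz group with dilations. Unitary representations of the double correspond to unitary half-braidings$^{12}$.

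**I.2.** The coordinate algebra $\mathcal O$ is generated by the entries of a matrix $X=X^*$ with the relations
$$XR^{-1}XR^{-1}=R^{-1}XR^{-1}X.\tag{1}$$
We use the following standard facts$^{4,5,8,11}$.

(a) Taking for $X$ the inverse double braiding on $V\otimes V_\mu$ gives $\ast$-representations which separate the points of $\mathcal O$. The adjoint action makes $\mathcal O$ a $K$-module $\ast$-algebra without zero divisors.

(b) The centre $Z=\mathcal O^K$ consists of the symmetric polynomials in variables $x_1,\dots,x_n$, and $\prod(X-x_i)=0$. In the representation $V_\mu$ one has $x_i=q^{i-1-\mu_i}$. Each isotypic component of $\mathcal O$ is a finitely generated $Z$-module.

(c) $\mathcal O$ has a half-braiding for which
$$\mathcal O=\bigoplus_{\lambda_n\ge0}\mathcal O_\lambda,\qquad \mathcal O_\lambda\cong V_\lambda^+\otimes(V_\lambda^-)^*,$$
and $X$ is a morphism $V^+\otimes\mathcal O\to V^-\otimes\mathcal O$. The space $\mathcal O_\lambda$ has degree $|\lambda|$, and $\mathcal O_\lambda^K$ is spanned by the Schur polynomial $s_\lambda(x)$. Inverting $x_1\cdots x_n$ gives the sum $\tilde{\mathcal O}$ over all $\lambda$.

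These facts imply:

(d) The $V$-isotypic part of $V\otimes\mathcal O$ is spanned by the vectors $X^j(v\otimes\sigma)$, $\sigma\in Z$.

Indeed, $1,X,\dots,X^{n-1}$ are independent over $Z$, and the multiplicity of $V$ in $V\otimes\mathcal O_\lambda$ is the number of rows of $\lambda$ to which a box can be added. Both counts give the Hilbert series $(1+t+\dots+t^{n-1})/\prod_{i\le n}(1-t^i)$.

**I.3.** Let $\chi:V\otimes\tilde{\mathcal O}\to\tilde{\mathcal O}\otimes V$ be the half-braiding. The Lorentz generators are the entries of
$$N=q^n c_{\tilde{\mathcal O},V}\,\chi,\qquad N'=c_{V,\tilde{\mathcal O}}^{-1}\,\chi$$
and of their inverses. Thus $q^{-n}NN'^{-1}$ is the double braiding of $V$ with $\tilde{\mathcal O}$. They satisfy the reflection equations $RNRN=NRNR$ and $R^{-1}N'R^{-1}N'=N'R^{-1}N'R^{-1}$. That $X$ is a morphism means
$$NR^{-1}XR^{-1}=R^{-1}XRN,\qquad N'R^{-1}XR^{-1}=RXR^{-1}N'.\tag{2}$$

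On $V\otimes\mathcal O_\lambda$, the operator $q^{-n}N$ is the double braiding with the factor $V_\lambda$, and $N'^{-1}$ is the double braiding with $V_\lambda^*$. So $N$ has the eigenvalue $q^{k_i+1}$ if $\lambda+e_i$ is dominant, and $N'$ has the eigenvalue $q^{k_i}$ if $\lambda-e_i$ is dominant. The modules $V_\mu^+\otimes(V_\nu^-)^*$ are irreducible and inequivalent. Hence $X$ maps the $q^{k_i+1}$-eigenspace of $N$ in $V\otimes\mathcal O_\lambda$ onto the $q^{k_i+1}$-eigenspace of $N'$ in $V\otimes\mathcal O_{\lambda+e_i}$. In particular $XN=N'X$.

Put $f(z)=\mathrm i(z-z^{-1})$. The momentum matrix is
$$P=f(N)X^{-1}=X^{-1}f(N').\tag{3}$$
It preserves $V\otimes\mathcal O$. Indeed, $X^{-1}$ leaves $V\otimes\mathcal O$ only on the eigenspaces with $k_n=0$, where $f(N')=f(1)=0$. From (2) we obtain
$$PRNR^{-1}=RNRP,\qquad PR^{-1}N'R^{-1}=R^{-1}N'RP,\qquad PRPR=RPRP.\tag{4}$$
For the last relation, write $PRP=f(N)f(RNR)\,X^{-1}RX^{-1}$. The first factor is a symmetric Laurent polynomial in $N$ and $RNR$, so it commutes with the Hecke symmetry $R$. The second commutes with $R$ by (1).

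Let $\mathcal A_n=\mathcal A_n(q)$ be the algebra of operators on $\mathcal O$ generated by the entries of $X,P,N^{\pm1},N'^{\pm1}$. Let $\mathcal A_n^0$ be the subalgebra generated without $P$. A *word* is a noncommutative polynomial in these entries. On words we use the involution
$$X^*=X,\qquad P^*=P,\qquad N^*=N'^{-1}.\tag{5}$$
It descends to $\mathcal A_n$, as we shall see in III.2.

The matrix $\partial=(N-1)X^{-1}$ is the covariant derivative of refs. 1, 6 and 13. By (1) and (2) it obeys the Leibniz rule
$$\partial R^{-1}XR^{-1}=R^{-1}XR\,\partial+(q^{1/2}-q^{-1/2})R^{-1}.$$
We have $P=\mathrm i(\partial-\partial^*)$, which up to a real factor is the definition of the momenta in ref. 10.

**Example 1.** For $n=1$ let $(Su)(x)=u(qx)$. Then $N'=S$, $N=qS$, and $P$ is the difference operator $p=x^{-1}f(S)$. With $\mathbf u=q^{-1/2}S^{-1}$ this is the algebra $\mathcal A(q)$ of ref. 14.

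## II. Radial parts

**II.1.** For $\sigma\in Z$, the function $\sigma(q^{-1}x_1,x_2,\dots,x_n)$ is a polynomial in $x_1$ with coefficients in $Z$. Let $\sigma^-(X)$ be its value at $x_1=X$. The quotient $\sigma^\circ=(\sigma^-(X)-\sigma)X^{-1}$ again lies in $Z[X]$.

**Lemma 1.** *For $\sigma\in Z$ we have*
$$\sigma N=N\sigma^-(X),\qquad \sigma N'=N'\sigma^-(X),\qquad [\sigma,P]=\mathrm i\,(N\sigma^\circ+\sigma^\circ N'^{-1}).\tag{6}$$

**Proof.** The matrices $R^{-1}XR^{-1}$, $R^{-1}XR$ and $RXR^{-1}$ define actions $\delta_0,\delta_+,\delta_-$ of $\mathcal O$ on $V\otimes\mathcal O$. By (2), $N\delta_0=\delta_+N$ and $N'\delta_0=\delta_-N'$.

The actions $\delta_\pm$ are left multiplication on $\mathcal O\otimes V$, transported by $c_{\mathcal O,V}$ and $c_{V,\mathcal O}^{-1}$. Hence $\delta_\pm(\sigma)=\sigma$. In the representation $V_\mu$, the action $\delta_0$ is the representation $V\otimes V_\mu=\bigoplus V_{\mu+e_i}$. So $\delta_0(\sigma)=\sigma^-(X)$ by (a) and (b). This proves the first two formulas. The third follows from $P=\mathrm i(NX^{-1}-X^{-1}N'^{-1})$. ∎

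Let $\Delta=\prod_{i<j}(x_i-x_j)$. We regard $\mathcal A_1^{\otimes n}$ as an algebra of difference operators in $x_1,\dots,x_n$, generated by $x_i,S_i^{\pm1},p_i$.

**Proposition 2.** *For each word $w$ there is a unique element $\operatorname{rad}(w)\in\mathcal A_1^{\otimes n}$ such that*
$$\Delta\,E(w\psi)=\operatorname{rad}(w)(\Delta\psi),\qquad\psi\in\tilde{\mathcal O}^K.\tag{7}$$
*It is invariant under permutations of the variables.*

**Proof.** We may assume that $w$ is a product of entries. Let $\mathbb F=\mathbb C(x_1,\dots,x_n)$. Call a linear map $B:\tilde{\mathcal O}\to\tilde{\mathcal O}\otimes_Z\mathbb F$ a shift of type $\mu\in\mathbb Z^n$ if $B(\sigma\xi)=\sigma(q^\mu x)B(\xi)$ for $\sigma\in Z$. Shifts extend to $\tilde{\mathcal O}\otimes_Z\mathbb F$ by the same rule, so they can be composed. The map $E$ and the entries of $X^{\pm1}$ have type $0$.

By (6), $\sum_j\sigma_j'N\sigma_j=0$ whenever $\sum_j\sigma_j'(x)\sigma_j(q^{e_i}x)=0$ for all $i$. The $n$ characters $\sigma\mapsto\sigma(q^{e_i}x)$ of $Z$ are distinct. So the Chinese remainder theorem splits each entry of $N$ into shifts of types $e_i$. The same holds for $N'$, and for the inverses with types $-e_i$. Thus (7) holds with an operator
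$$B=\sum_\mu b_\mu(x)S^\mu,\qquad b_\mu\in\mathbb F,$$
in which all sums $\mu_1+\dots+\mu_n$ have the same parity.

Let $A_k=\det(x_i^{k_j})=\Delta s_\lambda$. Each generator changes $\lambda$ by at most one box. Hence $BA_k$ is a linear combination of the $A_{k+\nu}$, with $\nu$ in a fixed finite set. Take the $k_i$ far apart, clear denominators, and compare the monomials near $x^k$. This shows that $\sum b_\mu(x)q^{\mu\cdot k}$ is a Laurent polynomial. The functions $k\mapsto q^{\mu\cdot k}$ are linearly independent on the set of such $k$, so every $b_\mu$ is a Laurent polynomial.

The same comparison shows that $B$ is determined by its values on the $A_k$ with large and widely spaced $k_i$. Therefore $B$ is unique and permutation invariant.

Now write $B=\sum x^\nu c_\nu(S)$. Suppose that $0\le k_i<-\nu_i$ and that the other $k_j$ are large and widely spaced. The coefficient of $x^{k+\nu}$ in $BA_k$ is $c_\nu(q^k)$, and it vanishes because $w$ preserves $\mathcal O$. So $c_\nu$ vanishes on the hyperplanes $S_i=q^j$, $0\le j<-\nu_i$. By parity it also vanishes on $S_i=-q^j$. Since $p^l=x^{-l}\prod_{j=0}^{l-1}f(q^{-j}S)$, we conclude that $B\in\mathcal A_1^{\otimes n}$. ∎

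The traces in I.1 give
$$\operatorname{rad}(\operatorname{tr}N)=q^n\kappa^{-1}\sum S_i,\qquad \operatorname{rad}(\operatorname{tr}N'^{-1})=q^{n-1}\kappa^{-1}\sum S_i^{-1}.\tag{8}$$

**II.2.** Reversing the braiding replaces $(q,R)$ by $(q^{-1},R^{-1})$. We carry out the construction of Section I for these data and give its matrices $X,P,N,N'$ the new names $P,X,N',N$. This is the *momentum model*. Its objects carry a hat, and its central variables are $y_1,\dots,y_n$.

Every word acts in both models. For $n=1$ the passage between them is the isomorphism
$$\theta:\quad p\mapsto y,\qquad S\mapsto q^{-1}S_y^{-1},\qquad x\mapsto y^{-1}f(S_y^{-1}).$$

**Proposition 3.** *For every word $w$ we have $\widehat{\operatorname{rad}}(w)=\theta^{\otimes n}(\operatorname{rad}(w))$.*

**Proof.** The triple $(X^{-1},N',N)$ satisfies (1) and (2) for $R^{-1}$ in place of $R$. Let $\omega=(x_1\cdots x_n)^{-n}$. On $V\otimes\omega$ we have $N=1$ and $N'=q^{-n}$. These relations and initial values determine the Lorentz generators. So $\tilde{\mathcal O}$ is also the Laurent module of the momentum model, with $\omega$ as the constant function and $y_i=x_i^{-1}$.

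In this realization the symbol $P$ acts as $X^{-1}$, and the symbol $X$ acts as $Xf(N)$. Since $\Delta(x)\omega=\pm y_1\cdots y_n\Delta(y)$, the identification of antisymmetric functions is $x^k\leftrightarrow y^{-k-1}$ in each variable, up to an overall sign.

Put $\gamma(k)=\prod_{j=1}^kf(q^j)^{-1}$, and let $\Gamma$ act on $\mathcal O_\lambda$, $\lambda_n\ge0$, as the scalar $\prod_i\gamma(k_i)$. It commutes with $N$, $N'$ and $E$. By I.3, on $V\otimes\mathcal O_\lambda$ with $\lambda_n>0$ we have
$$\Gamma^{-1}X\Gamma=Xf(N),\qquad\Gamma^{-1}P\Gamma=X^{-1}.$$
Hence $\widehat{\operatorname{rad}}(w)=\Gamma^{-1}\operatorname{rad}(w)\Gamma$ on all $A_k$ with large $k_i$. There $\Gamma$ is the $n$-th tensor power of the corresponding operator for $n=1$, which implements $\theta$. These values determine both sides. ∎

In particular, a central element $\sigma(y)$ of the momentum algebra has radial part $\sigma(p_1,\dots,p_n)$ in the position model.

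## III. The Hilbert space model

**III.1.** Fix $a,b>0$. Let $\Lambda=aq^{\mathbb Z}\cup(-b)q^{\mathbb Z}$, and let $\Omega$ be the set of $n$-element subsets of $\Lambda$. The *signature* of $x\in\Omega$ is its number of positive points.

By ref. 4, Theorem 2, each $x\in\Omega$ is the set of characteristic roots of a bounded $\ast$-representation of $\mathcal O$. (For $q>1$ apply that theorem to $X^{-1}$.) Averaging over $K$ shows that $\xi\mapsto E(\xi)(x)$ is a state. Let $\mathcal H_x$ be its GNS space. It carries a unitary representation of $K$ with finite multiplicities and a one-dimensional space of invariants. The matrix $X$ is bounded and invertible on $V\otimes\mathcal H_x$.

Let $\mathcal F$ be the space of sections $\xi(x)\in\mathcal H_x$, $x\in\Omega$, which involve only finitely many $K$-types. Let $\mathcal F_0$ be the subspace of finitely supported sections. We complete $\mathcal F_0$ to a Hilbert space $\mathcal H$ with respect to
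$$\langle\xi,\eta\rangle=\sum_{x\in\Omega}|x_1\cdots x_n|\,\Delta(x)^2\,\langle\xi(x),\eta(x)\rangle .$$
Let $\mathcal H^{(r)}$ be the part of signature $r$. Let $\mathcal H_b\subset\mathcal F\cap\mathcal H$ consist of the vectors with bounded support.

We identify $\psi\in\mathcal F^K$ with the antisymmetric function $\Delta\psi$ on $\Lambda^n$. Then
$$\mathcal H^K=\textstyle\bigwedge^n\mathfrak h,\qquad\mathfrak h=\ell^2(\Lambda,|x|).$$

**III.2.** Let $\rho=\min(q,q^{-1})$ and
$$g(x)=\prod_{k\ge1}(1-\rho^kx/a)(1+\rho^kx/b),\qquad G_j=\prod_{i=1}^ng(\rho^jx_i),\quad j\ge0.$$
On $\Lambda$ the function $g$ is nonzero exactly in $[-b,a]$. The algebra $\mathcal A_n$ acts on the completion of $\mathcal O$ by degree, and (6) holds there for power series $\sigma$.

The quotients $U=G_j^-(X)/G_{j+1}$, $U'=G_j/G_{j+1}^-(X)$ and $G_j^\circ/G_{j+1}$ belong to $Z[X]$. From (6) we get
$$\begin{aligned}G_jN&=NUG_{j+1},& NG_j&=G_{j+1}NU',\\ G_jN^{-1}&=U'N^{-1}G_{j+1},& N^{-1}G_j&=G_{j+1}UN^{-1},\end{aligned}\tag{9}$$
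and likewise for $N'$. With the last formula in (6), this shows that $\mathcal G=\bigcup_jG_j\mathcal O$ is an $\mathcal A_n$-module.

Evaluation maps $\mathcal G$ into $\mathcal H_b$. It is injective, because for $\xi\ne0$ the polynomial $E(\xi^*\xi)$ is nonzero by (a), and the support of $G_j$ is Zariski dense. By the Weierstrass theorem, $\mathcal G$ is dense in $\mathcal H$. In each $K$-type it is also dense in $\mathcal F$ for pointwise convergence.

**Proposition 4.** *The action of $\mathcal A_n$ on $\mathcal G$ extends to $\mathcal F$ by operators of finite range which preserve the signature. Moreover:*

*(i) $\langle w\xi,\eta\rangle=\langle\xi,w^*\eta\rangle$ if $\xi$ or $\eta$ lies in $\mathcal F_0$. The algebra $\mathcal A_n^0$ acts on $\mathcal H_b$ as a $\ast$-algebra.*

*(ii) On $\mathcal F$, formula (6) holds for all symmetric functions $\sigma$ on $\Lambda^n$. Formula (7) holds for all $\psi\in\mathcal F^K$.*

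*(iii) The Lorentz generators integrate to a unitary representation of $GL_{\sqrt q}(n,\mathbb C)$ on $\mathcal H$.*

**Proof.** We first show that
$$\beta(\xi,\eta)=\langle N\xi,\eta\rangle-\langle\xi,N'^{-1}\eta\rangle$$
vanishes on $V\otimes\mathcal G$. Formula (7) extends to $\mathcal G^K$ by continuity in the degree. On $\mathfrak h$ we have $S^*=q^{-1}S^{-1}$. So by (8), $\operatorname{tr}N$ and $\operatorname{tr}N'^{-1}$ are adjoint to each other on $\mathcal G^K$. For $h_j=\sum x_i^j$, Lemma 1 gives
$$[h_j,N]=(q^{-j}-1)NX^j,\qquad[N'^{-1},h_j]=(q^{-j}-1)X^jN'^{-1}.\tag{10}$$
Hence $\operatorname{tr}(NX^j)$ and $\operatorname{tr}(X^jN'^{-1})$ are adjoint on $\mathcal G^K$ for every $j\ge0$.

An equivariant matrix $B$ satisfies $(1\otimes E)B(v\otimes\psi)=v\otimes\operatorname{tr}(B)\psi$ for invariant $\psi$. Together with (d), this yields $\beta(\xi,\eta)=0$ for all $\xi$ and all $\eta\in V\otimes\mathcal G^K$. Next, (2) implies
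$$\beta(\delta_0(z)\xi,\eta)=\beta(\xi,\delta_-(z^*)\eta),\qquad z\in\mathcal O.$$
Since $\delta_-$ is transported left multiplication, $V\otimes\mathcal G^K$ generates $V\otimes\mathcal G$ under $\delta_-$. Thus $\beta=0$.

It follows that $\|N'^{-1}\xi\|^2=\langle NN'^{-1}\xi,\xi\rangle$. On each isotypic component of $V\otimes\mathcal H$, the double braiding is positive and has finitely many eigenvalues. So $N$ and $N'$ extend to bounded invertible operators on each such component, with $N^*=N'^{-1}$.

As $c_{\mathcal H,V}^*=c_{V,\mathcal H}$, the last identity says that $q^{n/2}\chi$ is unitary. The rescaled half-braiding is then unitary on tensor powers of $V$, on their submodules and on the inverse determinant. This proves (iii).

By (9), $N$ and $N'$ map $V\otimes G_j\mathcal O$ into $V\otimes G_{j+1}\mathcal O$. Therefore the first two formulas in (6) extend to $\mathcal H_b$. They show that $N$ and $N'$ map the $x_i$-eigenspace of $X$ over $x$ into the fibre over $q^{-e_i}x$. So these operators and their adjoints have finite range and act on $\mathcal F$. Defining $P$ by (3), we obtain (6) for arbitrary $\sigma$, as well as (i). All algebraic identities and (7) pass from $\mathcal G$ to $\mathcal F$ by pointwise density. ∎

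If a word vanishes on $\mathcal O$, then by (i) its adjoint vanishes on $\mathcal G$, hence on $\mathcal O$. So (5) makes $\mathcal A_n$ a $\ast$-algebra.

## IV. Self-adjoint momenta and the Fourier transform

**IV.1.** We begin with $n=1$. Let $\varepsilon_0(aq^k)=\varepsilon_0(-bq^k)=(-1)^k$. If $u$ and $pu$ lie in $\mathfrak h$, then
$$u=\alpha^\pm+\beta^\pm\varepsilon_0+o(1)\quad\text{as }x\to\pm0 .$$
The boundary form $\langle u,p\tilde u\rangle-\langle pu,\tilde u\rangle$ is a nonzero constant multiple of
$$\overline{\alpha^+}\tilde\alpha^+-\overline{\alpha^-}\tilde\alpha^--\overline{\beta^+}\tilde\beta^++\overline{\beta^-}\tilde\beta^-\tag{11}$$
(ref. 14, Lemmas 1 and 2).

Fix a function $\varepsilon$ on $\Lambda$ with $|\varepsilon|=1$ and $\varepsilon(qx)=-\varepsilon(x)$. Up to a constant factor it depends on one phase. Let $p_\varepsilon$ be the operator $p$ on those $u$ for which $u=\alpha+\beta\varepsilon+o(1)$ with the same $\alpha,\beta$ on both sides of $0$.

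By ref. 14, Proposition 3, $p_\varepsilon$ is self-adjoint. That proposition also treats arbitrary spectral multiplicities. It says that the self-adjoint extensions with dilation invariant domain are given by two unitaries between the boundary spaces of the two half-axes.

**Lemma 5.** *There are $\hat\Lambda,\hat\varepsilon$ of the same kind and a unitary $F_1:\mathfrak h\to\ell^2(\hat\Lambda,|y|)$ which carries $(x,S,p_\varepsilon)$ into $(\theta(x),\theta(S),y)$. Here $\theta(x)$ is taken with the boundary condition $\hat\varepsilon$.*

**Proof.** It suffices to treat $q<1$, since replacing $q$ by $q^{-1}$ only changes the sign of $p$. On the domain of $p_\varepsilon$ we have $xp_\varepsilon=f(S)$. The operator $f(S)$ is invertible because $q^{1/2}S$ is unitary. Thus $\ker p_\varepsilon=0$.

Since $Sp_\varepsilon S^{-1}=q^{-1}p_\varepsilon$, the spectral subspaces for $[q,1)$ and $(-1,-q]$ together form a complete wandering subspace for $q^{1/2}S$. This unitary is a bilateral shift of multiplicity two, so their dimensions add up to two.

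In the spectral representation of $p_\varepsilon$, the operator $x$ is a dilation covariant self-adjoint extension of $f(S)p_\varepsilon^{-1}=\theta(x)$. By the proposition just quoted, both dimensions equal one, and the extension is described by two phases. One of them is removed by multiplying a half-axis by a constant. ∎

Let $\mathcal T$ be the span of the eigenvectors of $x$ and of $p_\varepsilon$. It is an $\mathcal A_1$-module, and $F_1\mathcal T=\hat{\mathcal T}$. We also need the $\mathcal A_1$-module
$$\mathcal T_1=\bigcup_jg(\rho^jx)\big(\mathbb C[x]+\varepsilon\,\mathbb C[x]\big).$$
Both lie in the domain of $p_\varepsilon$, so $\mathcal A_1$ acts on them as a $\ast$-algebra.

**Lemma 6.** *$\mathcal T$ lies in the closure of $\mathcal T_1$ with respect to the seminorms $\|Bu\|$, $B\in\mathcal A_1$.*

**Proof.** The entire function $\operatorname{ex}(z)=\sum_k\gamma(k)z^k$ satisfies $p\operatorname{ex}(yx)=y\operatorname{ex}(yx)$. On each half-axis, the solutions of $pu=yu$ are spanned by $\operatorname{ex}(yx)$ and $\varepsilon\operatorname{ex}(-yx)$. So every $u\in\mathcal T$ equals $u_0+\varepsilon u_1$ near $0$, with holomorphic $u_0,u_1$.

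Also $x^ku\in\mathfrak h$ for all $k$. We may therefore cut $u$ off and assume that its support is bounded. Choose $j$ such that $g(\rho^jx)\neq0$ on the support.

By Runge's theorem, $u_0/g(\rho^jx)$ and $u_1/g(\rho^jx)$ can be approximated by polynomials uniformly on a disc around $0$. At the same time we can prescribe the limits at the finitely many other points of $\Lambda$ where $g(\rho^jx)\ne0$. Each of $x,S^{\pm1},p$ preserves this mode of convergence, on a smaller disc, and it implies convergence in $\mathfrak h$. ∎

**IV.2.** We now cross the light cone $x_1\cdots x_n=0$. For $0\le r\le n$, let $\psi_r\in\mathcal F^K$ correspond to the Slater determinant
$$1\wedge x\wedge\dots\wedge x^{r-1}\wedge\varepsilon\wedge\varepsilon x\wedge\dots\wedge\varepsilon x^{n-r-1}.$$
For $0<r<n$ these functions are unbounded near the vertex of the cone. The next lemma is the reason why differentiation does not make them worse.

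**Lemma 7.** *All entries of $P$ annihilate $\psi_r$.*

**Proof.** Replace $\varepsilon$ by $x^s$, with an integer $s\ge r$. The determinant becomes $\pm\Delta s_\lambda$ for a rectangular $\lambda$. By I.3,
$$(N'-1)(N'-q^s)=0\quad\text{on }V\otimes\mathcal O_\lambda.$$
Let $w_t$ be an entry of $X^j(N'-1)(N'-t)$. Apply $\operatorname{rad}(w_t)$ to the determinant in which $\varepsilon(x_i)$ is replaced by an indeterminate $z_i$ with $S_iz_i=tz_i$. The result is a Laurent polynomial in $x,z,t$. It vanishes for $z_i=x_i^s$, $t=q^s$ and all large $s$. Hence it vanishes identically.

Put $z_i=\varepsilon(x_i)$ and $t=-1$. Then $(N'^2-1)(v\otimes\psi_r)$ is orthogonal to all $X^j(v'\otimes\psi)$ with $\psi\in\mathcal F_0^K$. By (d) it is zero. Thus $f(N')(v\otimes\psi_r)=0$, and (3) gives the assertion. ∎

**Lemma 8.** *The space $\mathcal D_1=\mathcal A_n^0\cdot\bigwedge^n\mathcal T_1\subset\mathcal H_b$ is invariant under $\mathcal A_n$, and $\mathcal A_n$ acts on it as a $\ast$-algebra.*

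**Proof.** Let $\mathcal P$ be the $\mathcal A_n^0$-module generated by $\psi_0,\dots,\psi_n$. We claim that it contains every Slater determinant of monomials $x^k$ and $\varepsilon x^k$.

Such a determinant is an eigenvector of $\sum S_i$, with eigenvalue a sum of distinct numbers $\pm q^{k_i}$. Multiplication by $h_1$ turns it into the sum of the determinants with one exponent raised by one. The nonzero terms have distinct eigenvalues, so (8) separates them. The claim follows by induction on the degree.

By (9), $\sum_jG_j\mathcal A_n^0=\sum_j\mathcal A_n^0G_j$. Consequently $\mathcal D_1=\bigcup_jG_j\mathcal P$, and this is the $\mathcal A_n^0$-module generated by the vectors $G_j\psi_r$.

By (10), $\mathcal A_n^0$ is generated by $h_1$ and the Lorentz generators. The partial transposes of $R^{\pm1}$ are invertible, so (4) allows us to move entries of $P$ to the right of Lorentz generators. Further, (6) gives $[h_1,P]=\mathrm i(q^{-1}-1)(N+N'^{-1})$. Therefore
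$$P_{kl}\,\mathcal A_n^0\subset\sum_{k',l'}\mathcal A_n^0P_{k'l'}+\mathcal A_n^0 .$$
By Lemma 7 and (6),
$$P(v\otimes G_j\psi_r)=-\mathrm i\,(NG_j^\circ+G_j^\circ N'^{-1})(v\otimes\psi_r)\in V\otimes\mathcal D_1.$$
Hence $\mathcal D_1$ is invariant under $P$.

Finally, let $A,B\in\mathcal A_n^0$ and $\psi,\psi'\in\bigwedge^n\mathcal T_1$, and put $w=A^*P_{kl}B$. Proposition 4 gives
$$\langle A\psi,P_{kl}B\psi'\rangle=\langle\psi,\operatorname{rad}(w)\psi'\rangle,\qquad\langle P_{lk}A\psi,B\psi'\rangle=\langle\operatorname{rad}(w^*)\psi,\psi'\rangle.$$
By Proposition 4(i), $\operatorname{rad}(w^*)$ acts as the formal adjoint of $\operatorname{rad}(w)$. Since $\operatorname{rad}(w)\in\mathcal A_1^{\otimes n}$ and $\mathcal A_1$ acts on $\mathcal T_1$ as a $\ast$-algebra, the two right-hand sides are equal. ∎

**IV.3.** Put $\mathcal D=\mathcal A_n\cdot\bigwedge^n\mathcal T\subset\mathcal F$. Define $\hat\Omega$, $\hat{\mathcal H}$ and $\hat{\mathcal D}$ in the same way in the momentum model, from the data $\hat\Lambda,\hat\varepsilon$ of Lemma 5.

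**Theorem 9.** *Let $n$, $\Lambda$ and $\varepsilon$ be arbitrary.*

*(i) $\mathcal D$ is a dense subspace of $\mathcal H$ and carries a $\ast$-representation $\pi_{\Lambda,\varepsilon}$ of $\mathcal A_n$. Its Lorentz generators integrate to a unitary representation of $GL_{\sqrt q}(n,\mathbb C)$.*

*(ii) There is a unitary $F:\mathcal H\to\hat{\mathcal H}$ with $F\mathcal D=\hat{\mathcal D}$ which intertwines $X,P,N,N'$. On invariant vectors $F=\bigwedge^nF_1$.*

*(iii) We have*
$$\mathcal H=\bigoplus_{x\in\Omega}\mathcal H_x=\bigoplus_{y\in\hat\Omega}F^{-1}\hat{\mathcal H}_y .$$
*The coordinates are bounded on each summand of the first decomposition, and their centre acts there by evaluation at $x$. The same holds for the momenta and the second decomposition. Every Hermitian polynomial in the coordinates, and every Hermitian polynomial in the momenta, is essentially self-adjoint on $\mathcal D$.*

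**Proof.** For $\psi,\psi'\in\bigwedge^n\mathcal T_1$ and words $w,w'$, Lemma 8 yields
$$\langle w\psi,w'\psi'\rangle=\langle\psi,\operatorname{rad}(w^*w')\psi'\rangle.\tag{12}$$
By Lemma 6, each $\psi\in\bigwedge^n\mathcal T$ is the limit of a sequence $\psi_m\in\bigwedge^n\mathcal T_1$ in the graph topology of $\mathcal A_1^{\otimes n}$. By (12), $w\psi_m$ is a Cauchy sequence in $\mathcal H$ for each word $w$. Its pointwise limit is $w\psi$.

Thus $\mathcal D\subset\mathcal H$, the adjointness relations hold on $\mathcal D$, and (12) holds on $\bigwedge^n\mathcal T$. Moreover $\mathcal D$ contains $\mathcal O\cdot\mathcal F_0^K=\mathcal F_0$. Together with Proposition 4(iii), this proves (i).

All of this applies to the momentum model as well. By Lemma 5 and Proposition 3, $\bigwedge^nF_1$ maps $\bigwedge^n\mathcal T$ onto $\bigwedge^n\hat{\mathcal T}$ and intertwines $\operatorname{rad}(w)$ with $\widehat{\operatorname{rad}}(w)$. So by (12) the rule
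$$F(w\psi)=w\,\big(\textstyle\bigwedge^nF_1\big)\psi$$
defines an isometry of $\mathcal D$ onto $\hat{\mathcal D}$. Both spaces are dense, which gives (ii).

The dense subspaces $\mathcal F_0$ and $F^{-1}\hat{\mathcal F}_0$ of $\mathcal D$ consist of bounded vectors for the coordinates and for the momenta, respectively. Nelson's analytic vector theorem completes the proof of (iii). ∎

If $u_y$ is the eigenvector of $p_\varepsilon$ for $y\in\hat\Lambda$, the invariant momentum eigenstates are
$$\psi_y(x)=\det\big(u_{y_j}(x_i)\big)\big/\Delta(x),\qquad y\in\hat\Omega.\tag{13}$$
This is a $q$-analogue of the Harish-Chandra–Itzykson–Zuber formula.

## V. Irreducibility and a characterization of the representations

**V.1.** Let $y\ne0$ be real. On each half-axis the equation $pu=yu$ has a nonzero solution $u_y^\pm$ which is square summable at infinity, because the coefficients of $p$ tend to zero there. The boundary form of any such solution with itself vanishes. Hence its boundary values satisfy
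$$|\alpha_y^\pm|=|\beta_y^\pm|\neq0 .$$
In particular $u^\pm_y$ is unique up to a factor. We normalize it by $\alpha_y^\pm=1$ and extend it by zero to the other half-axis.

**Proposition 10.** *A bounded operator which commutes with $K$, with $N$ and with the two decompositions in Theorem 9(iii), and also with the coordinates on each $\mathcal H_x$, is a scalar. Thus $\pi_{\Lambda,\varepsilon}$ is irreducible. Two of these representations are unitarily equivalent if and only if their lattices agree and their functions $\varepsilon$ are proportional.*

**Proof.** On $\mathcal H^K$ such an operator is multiplication by a function on $\Omega$. It commutes with $\sum S_i$, so the function depends only on the signature. It also preserves the line spanned by (13). Since $u_y=u_y^++u_y^-$, that vector has a nonzero component in every signature. So the function is constant, and the operator is scalar on $\mathcal O\cdot\mathcal F_0^K=\mathcal F_0$.

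The spectra of the two centres determine $\Lambda$ and $\hat\Lambda$. For $y\in\hat\Lambda$, the function $\varepsilon$ is proportional to the function which equals $\beta_y^\pm\varepsilon_0$ on the two half-axes. ∎

**V.2.** Let $\mathcal E\subset\mathcal F\cap\mathcal H$ be any $\mathcal A_n$-submodule on which $\mathcal A_n$ acts as a $\ast$-algebra. We call $\mathcal E$ *local* if, for each $t\in\Lambda$, the space $\mathcal E^K$ is invariant under multiplication by the indicator function of $\{x\in\Omega:t\in x\}$. This is a counterpart of condition (i) in ref. 14, Proposition 6. The module $\mathcal D$ is local, since $\mathcal D^K=\bigwedge^n\mathcal T$.

A *momentum eigenstate* is a nonzero vector of $\mathcal E^K$ on which the centre of the momentum algebra acts by evaluation at distinct nonzero real numbers $y_1,\dots,y_n$. The *energy* is the central element $y_1+\dots+y_n$.

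**Theorem 11.** *Let $\mathcal E$ be local.*

*(i) Suppose that $\mathcal E^K$ is dense in $\bigoplus_{r\in J}(\mathcal H^{(r)})^K$, where $J\ne\emptyset$, and that the energy is essentially self-adjoint on $\mathcal E^K$. Then $J=\{0,\dots,n\}$.*

*(ii) Suppose that $\mathcal E$ contains a momentum eigenstate. Then there is a function $\varepsilon$ such that, after multiplying each $\mathcal H^{(r)}$ by a phase, all momentum eigenstates of $\mathcal E$ are multiples of the vectors (13). If they generate a dense subspace of $\mathcal H$ under the momenta, then every Hermitian polynomial in the momenta has the same closure on $\mathcal E$ as on $\mathcal D$.*

**Proof.** We regard elements of $\mathcal E^K$ as antisymmetric functions $\varphi$. Let $x'$ be a set of $n-1$ points of $\Lambda$, and put $u=\varphi(\cdot,x')$. By locality $u\wedge\delta_{x'}\in\mathcal E^K$, where $\delta_{x'}$ is the wedge product of the delta functions at the points of $x'$.

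The energy acts as $\sum p_i$. So $pu\in\mathfrak h$, and $u$ has boundary values. Let $\mathcal B_{x'}\subset\mathbb C^4$ be the space of all boundary values obtained in this way. Symmetry of the energy shows that $\mathcal B_{x'}$ is isotropic for (11).

Apply $\sum S_i^{\pm1}$ to $u\wedge\delta_{x'}$. The result is $S^{\pm1}u\wedge\delta_{x'}$ plus terms $u\wedge\delta_{x''}$, where $x''$ arises from $x'$ by moving one point one step. Hence $\mathcal B_{x'}$ depends only on the number $r$ of positive points of $x'$, and it is invariant under $(\alpha,\beta)\mapsto(\alpha,-\beta)$. By isotropy there are phases $\tau_r,\tau_r'$ such that
$$\alpha^-=\tau_r\alpha^+,\qquad\beta^-=\tau_r'\beta^+\qquad\text{on }\mathcal B_{x'}.\tag{14}$$

(i) Suppose that exactly one of $r$ and $r+1$ belongs to $J$. Then all sections $\varphi(\cdot,x')$ vanish on one half-axis, and (14) gives $\mathcal B_{x'}=0$. Let $u$ be the indicator function of the points with $|x|\le1$ on the other half-axis. Then $u\wedge\delta_{x'}$ lies in the domain of the adjoint of the energy, and its boundary form with itself is nonzero. So the adjoint is not symmetric, which is a contradiction.

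(ii) Let $\varphi$ be a momentum eigenstate. The operators $p_i$ commute, and $\sigma(p)\varphi=\sigma(y)\varphi$ for all symmetric polynomials $\sigma$. As the $y_j$ are distinct, $\varphi$ is the antisymmetrization of a function $\varphi_0$ with $p_j\varphi_0=y_j\varphi_0$ for all $j$, and $\varphi_0$ is obtained from $\varphi$ by a polynomial in the $p_j$. Thus $\varphi_0$ is square summable at infinity in each variable. By V.1,
$$\varphi=\sum_{s\in\{+,-\}^n}c_s\;u_{y_1}^{s_1}\wedge\dots\wedge u_{y_n}^{s_n}.$$

Expand along the first variable and insert the boundary values into (14). The $(n-1)$-fold wedge products of the $2n$ functions $u_{y_j}^\pm$ are linearly independent. Let $s^+$ and $s^-$ have the signs $+$ and $-$ in place $j$ and agree elsewhere, with $r$ plus signs among the other places. We obtain
$$c_{s^-}=\tau_r\,c_{s^+},\qquad\beta_{y_j}^-c_{s^-}=\tau_r'\,\beta_{y_j}^+c_{s^+}.$$
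Hence all $c_s$ are nonzero, and $\tau_r'/\tau_r=\beta^-_{y_j}/\beta^+_{y_j}$ is a number $\tau$ independent of $r$ and $j$.

Multiplying the spaces $\mathcal H^{(r)}$ by phases, we can make all $\tau_r$ equal to $1$. Then all $c_s$ coincide, and $\varphi$ is a Slater determinant of the functions $u_{y_j}^++u_{y_j}^-$. These are eigenvectors of $p_\varepsilon$, where $\varepsilon=\varepsilon_0$ on the positive and $\varepsilon=\tau\varepsilon_0$ on the negative half-axis. The phases in (14) depend only on $\mathcal E$, so the same $\varepsilon$ serves for all eigenstates.

The space which the eigenstates generate under the momenta lies in $\mathcal E\cap\mathcal D$ and consists of bounded vectors. If it is dense, it is a common core. ∎

## VI. The $q$-Minkowski phase space

Let $n=2$ and $q<1$. Then $\mathcal O$ is the $q$-Minkowski algebra$^{1,13}$, and the deformation parameter of refs. 3 and 10 is $q^{-1/2}$. Up to constant factors, the time is $x_1+x_2$ and the invariant length is $x_1x_2$. The spaces $\mathcal H^{(2)},\mathcal H^{(1)},\mathcal H^{(0)}$ belong to the forward, spacelike and backward regions. So for local representations in $\mathcal H$, Theorem 11(i) proves the linking of the regions announced in ref. 3.

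The algebra of ref. 10 has one further generator, the scaling operator $D$ which multiplies elements of degree $d$ in $\mathcal O$ by $q^{d/2}$. Its Lorentz generators, multiplied by $D^{-1}$, are quadratic expressions in $X$ and $P$. Hence that algebra is realized in the extension of $\mathcal A_2$ by $D^{\pm1}$.

The operator $qD$ induces a unitary from the Hilbert space for $(\Lambda,\varepsilon)$ onto the one for $(q^{-1/2}\Lambda,\varepsilon(q^{1/2}\,\cdot))$, and it respects the domains. Applying it twice brings us back to the first space. Theorem 9 therefore gives the following.

**Corollary 12.** *On the direct sum of these two Hilbert spaces, the $q$-Minkowski phase space algebra of Lorek, Weich and Wess has a Lorentz covariant $\ast$-representation in which all Hermitian components of the coordinates and of the momenta are essentially self-adjoint. The energy and the squared mass have a common orthonormal eigenbasis. Up to constant factors their eigenvalues are $y_1+y_2$ and $y_1y_2$, where $y_1\ne y_2$ both lie in $\hat\Lambda$ or both lie in $q^{1/2}\hat\Lambda$.*

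**Example 2.** Take $\Lambda=\pm q^{\mathbb Z}$ and $\varepsilon=\varepsilon_0$. The even and odd parts of $\operatorname{ex}(z)$ are $\cos(q^{-1/2}z;q^4)$ and $\mathrm i\,q^{1/2}\sin(q^{1/2}z;q^4)$, in the notation of ref. 9. For $y=q^{1/2}$, the solution
$$\tfrac12\big(\operatorname{ex}(yx)+\varepsilon\operatorname{ex}(-yx)\big)$$
equals $\cos(x;q^4)$ on $\pm q^{2\mathbb Z}$ and $\mathrm i\,q^{1/2}\sin(qx;q^4)$ on $\pm q^{2\mathbb Z+1}$. It is square summable by the orthogonality relations of ref. 9. Reflecting and dilating it, we find $\hat\Lambda=\pm q^{1/2+\mathbb Z}$. So (13) expresses the rotation invariant states of definite energy and mass as $2\times2$ determinants of $q$-cosines and $q$-sines.
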